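\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{definition}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{koro}[satz]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:}\hspace{7pt}}%
{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\E}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\begin{document}

\title{Sharp Determinant Bounds for Sums of Chronological Gram Matrices}
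\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Convergence proofs for fermionic perturbation theory rely on bounds for determinants of time--ordered matrices. Pedra and Salmhofer showed that a sum of Gram matrices with Gram constants $\gamma_l$, each cut off along its own ordering, has determinant bound $\sum\gamma_l$. We replace this by a smaller bound, which depends on the entropy of the weights $\gamma_l^2$. The new bound is optimal up to an absolute constant for all values of the parameters, exactly optimal for one ordering and an additional Gram matrix, and asymptotically exact for large entropy. For $k$ orderings and $\gamma_l=1$, the square of the best bound is $\frac k\pi(\ln k+\ln\ln k+2+\ln\frac4\pi+o(1))$, in place of $k^2$. The proof rests on a sharp inequality for the singular values of triangular truncations. We also bound the large--frequency part of the many--fermion covariance uniformly in the frequency cutoff and the temperature.
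\end{abstract}

\section{Gram constants and optimal determinant bounds}\label{sec:main}

Let $\bX$ be a set. We say that an $(\bX\times\bX)$--matrix $C$ has {\em Gram constant} $\gamma\ge0$ if $C_{xy}=\langle v_x,w_y\rangle$ for vectors $v_x,w_y$ of norm at most $\gamma$ in some Hilbert space. The following notion is taken from \cite{PS}.

\begin{definition}\label{def:db}
The {\em determinant bound} $\delta_M$ of an $(\bX\times\bX)$--matrix $M$ is the least number in $[0,\infty]$ such that
\begin{equation}\label{db}
\abs{\det\big(\langle p_i,q_j\rangle\,M_{x_iy_j}\big)_{i,j=1}^n}\le\delta_M^{2n}
\end{equation}
for all $n$, all $x_i,y_j\in\bX$, and all $p_i,q_j\in\bC^n$ of norm at most $1$.
\end{definition}

Together with the decay of the covariance, this constant controls the radius of convergence of fermionic tree expansions \cite{SW,PS,OS}. Gram's inequality gives $\delta_C\le\gamma$, but it does not cover the indicator functions produced by time ordering. To include them, let $k\ge1$, and for $1\le l\le k$ let $\varphi_l,\varphi_l'$ be maps from $\bX$ to a totally ordered set $(\cJ_l,\succ)$. We consider
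\begin{equation}\label{M}
M_{xy}=(C_0)_{xy}+\sum_{l=1}^k\Big((C_l)_{xy}\,1_{\varphi'_l(x)\succ\varphi_l(y)}+(C'_l)_{xy}\,1_{\varphi'_l(x)\preceq\varphi_l(y)}\Big),
\end{equation}
where $C_l$ and $C_l'$ have Gram constants $\gamma_l$ and $\gamma_l'$. A term containing $1_{\varphi'_l(x)\succeq\varphi_l(y)}$ is a term of the second kind for the reversed order.

The main theorem of Pedra and Salmhofer \cite[Theorem 1.3]{PS}, which extends an estimate of \cite{FKT}, states that $\delta_M$ is at most the sum of all the Gram constants. They also observed that, if the summands do not overlap and their Gram constants are minimal in a suitable sense, this loses at most a factor equal to the number of summands. We shall see that the best bound is governed by the squares
\begin{equation}\label{a}
a_0=\gamma_0^2,\qquad a_l=\gamma_l^2+{\gamma'_l}^2\quad(1\le l\le k).
\end{equation}
We assume $a_l>0$ for $l\ge1$, and write
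\[
a=(a_0,\ldots,a_k),\qquad A=\sum_{l=1}^ka_l,\qquad H=\sum_{l=1}^k\frac{a_l}A\ln\frac A{a_l}.
\]
Let $\theta$ be uniformly distributed in $(0,\pi)$, and set
\begin{equation}\label{xi}
\xi=\frac1{2\sin\theta},\qquad f(r)=\min\{r,1\}+\ln^+r,\qquad F(x)=\bE f(x\xi).
\end{equation}
Define
\begin{equation}\label{D}
D(a)=\inf_{s>0}\;s\,\exp\Big(\frac{a_0}s-1+\sum_{l=1}^kF\big(\frac{a_l}s\big)\Big),
\end{equation}
and let $S=S(a)$ be the solution $S>A$ of
\begin{equation}\label{S}
S=a_0+\frac1\pi\sum_{l=1}^ka_l\ln\frac{4\E^2S}{a_l}.
\end{equation}
This solution exists and is unique: the left side minus the right side is negative at $S=A$, because $\ln(4\E^2)>\pi$, and it increases to infinity on $[A,\infty)$.

\begin{satz}\label{haupt}
The matrix (\ref{M}) satisfies
\begin{equation}
\delta_M^2\le D(a)\le S(a).
\end{equation}
Moreover $D(a)\le\big(\sum_{l=0}^k\sqrt{a_l}\big)^2$, with strict inequality unless $k=1$ and $a_0=0$.
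\end{satz}

\noindent
Theorem \ref{haupt} is proven in Section \ref{sec:sums}. It improves the bound of \cite{PS} whenever there is more than one nonzero summand. If $C_0=0$, $C_l'=0$ and $\gamma_l=1$ for $l=1,\ldots,100$, for example, the bound for $\delta_M^2$ drops from $10^4$ to about $288$.

To discuss optimality, let $\Delta(a)$ be the supremum of $\delta_M^2$ over all matrices (\ref{M}) with $C'_l=0$ and $\gamma_l^2=a_l$. Thus $\Delta(a)^{1/2}$ is the best constant that can be put into Theorem 1.3 of \cite{PS}.

\begin{satz}\label{opt}
\begin{enumerate}
\item If $k=1$, then $\Delta(a)=D(a)$ for all $a_0$ and $a_1$.
\item There is an absolute constant $K$ such that for all $k$ and $a$
\begin{equation}
\max\Big\{\frac SK,\;S-KA\Big(\frac AS\Big)^{1/4}\Big\}\le\Delta(a)\le S .
\end{equation}
\end{enumerate}
\end{satz}

\begin{koro}\label{entropy}
\begin{enumerate}
\item The ratio of $\Delta(a)$ to $a_0+A(1+H)$ lies between two positive absolute constants.
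\item If $a_0=0$, then, as $H\to\infty$,
\begin{equation}
\Delta(a)=\frac A\pi\Big(H+\ln H+2+\ln\frac4\pi+O(H^{-1/4})\Big).
\end{equation}
\item Let $\sum_{l=1}^\infty a_l<\infty$. All matrices (\ref{M}) with $k=\infty$ and these values $a_l$ have a finite determinant bound if and only if $\sum_l a_l\ln(1/a_l)<\infty$.
\end{enumerate}
\end{koro}

\noindent
Theorem \ref{opt} and Corollary \ref{entropy} are proven in Section \ref{sec:opt}. In particular, no estimate of the form $\delta_M^2\le{\rm const}\,\sum\gamma_l^2$ can hold. For fixed $k\ge2$ we do not determine $\Delta(a)$ exactly. For $a=(0,1,1)$ our bounds give $2.34<\Delta(a)<2.70$, where \cite{PS} gives the upper bound $4$.

We now describe the relation to earlier work. The theorem of \cite{PS} has been applied in \cite{Ka,DS}, among others. For the free covariance of a one--particle Hamiltonian, Bru and de Siqueira Pedra \cite{BP} lowered the resulting constant from $2$ to the optimal value $1$. Their result uses the special form of that covariance, and we do not improve it.

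An entropy term is familiar from the Stein--Weiss lemma on sums in weak $L^1$ \cite{StW}. Its noncommutative version \cite{LSZ}, combined with the weak type $(1,1)$ bound for triangular truncation \cite{GK}, offers a route to an upper bound of the order stated in item 1 of the corollary. That route does not give the sharp constants, nor a lower bound. We use Theorem \ref{sing} below instead. Its extremal distribution, that of $\xi$, and the use of a slit plane in its proof come from the work of Davis \cite{Da} and Baernstein \cite{Ba} on Kolmogorov's inequality for conjugate functions. Applying a subharmonic function to the product of the two halves of a Riesz decomposition is an idea of Hollenbeck and Verbitsky \cite{HV}. The Phragm\'en--Lindel\"of principle is a classical tool for Volterra operators \cite{GK}. Recently, Long \cite{Lo} found the best constants for triangular truncation in the Schatten classes with $1<p<\infty$, also using superharmonic functions of eigenvalues. Here we need the endpoint $p=1$, for which we give a different argument.

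\section{Singular values of chronological matrices}\label{sec:sing}

In this section we treat a single ordering. For an $(n\times n)$--matrix $V$, let $\sigma_1(V)\ge\ldots\ge\sigma_n(V)$ be its singular values and $\mu_1(V),\ldots,\mu_n(V)$ its eigenvalues, counted with algebraic multiplicity. We write
\[
\norm V_1=\sum_j\sigma_j(V),\qquad\Phi[V]=\sum_j\Phi(\sigma_j(V)),\qquad\psi\langle V\rangle=\sum_j\psi(\mu_j(V)).
\]

\begin{definition}
A continuous nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ is {\em admissible} if it is $C^1$ on $(0,\infty)$, $r\Phi'(r)$ is nondecreasing, $\Phi'(r)/r$ is nonincreasing, and $\Phi(r)=O(r^p)$ as $r\to\infty$ for some $p<1$.
\end{definition}

\noindent
The function $f$ in (\ref{xi}) is admissible, and so is $r^p$ for $0<p<1$.

\begin{satz}\label{sing}
Let $t_1,\ldots,t_n,t'_1,\ldots,t'_n$ belong to a totally ordered set, and let $a>0$. Let $X$ and $Y$ be $(n\times n)$--matrices with $\norm X_1+\norm Y_1\le na$, and put
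\[
V_{ij}=X_{ij}\,1_{t'_i\succ t_j}+Y_{ij}\,1_{t'_i\preceq t_j}.
\]
Then, for every admissible $\Phi$,
\begin{equation}\label{singineq}
\Phi[V]\le n\,\bE\,\Phi(a\xi).
\end{equation}
\end{satz}

\noindent
For $\Phi(r)=r^p$ this is a Kolmogorov inequality for triangular truncation. Since $\bE\ln\xi=0$, the limit $p\to0$ gives $\abs{\det V}\le a^n$, which contains the estimate for one ordering in \cite[Section 3]{PS}. The proof of Theorem \ref{sing} needs three lemmas.

\begin{lemma}\label{subh}
Let $W(z)$ be an $(n\times n)$--matrix whose entries are polynomials in $z\in\bC$. If $\Phi$ is admissible and $\psi$ is continuous and subharmonic on $\bC$, then $\Phi[W(z)]$ and $\psi\langle W(z)\rangle$ are continuous and subharmonic in $z$.
\end{lemma}

\begin{proof}
Continuity is clear. The function $u\mapsto\Phi(\E^u)$ is convex, nondecreasing and bounded below. Hence $\Phi(r)-\Phi(0)$ is an integral of the functions $\ln^+(r/c)$, $c>0$, against a positive measure. Now
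\[
\sum_j\ln^+\frac{\sigma_j(W(z))}c=\max_{0\le j\le n}\Big(\ln\norm{\textstyle\bigwedge^jW(z)}-j\ln c\Big),
\]
and the logarithm of the norm of a holomorphic matrix function is subharmonic. This proves the first claim. Outside a finite set, the eigenvalues of $W(z)$ are locally holomorphic, so $\psi\langle W(z)\rangle$ is subharmonic there. By continuity, the finite set is removable.
\end{proof}

\begin{lemma}\label{special}
Let $\Phi$ be admissible and $\alpha>0$. There are $\lambda\ge0$ and a continuous subharmonic function $\psi$ on $\bC$, with $\psi(\bar w)=\psi(w)$, such that
\begin{enumerate}
\item $\psi(w)\le\lambda\re\sqrt{w+\alpha^2}$ for all $w$, where the root has nonnegative real part;
\item $\psi(-r^2)\le-\Phi(r)$ for all $r\ge0$;
\item $\psi(0)=\lambda\alpha-\bE\,\Phi(2\alpha\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(t)=\Phi(\sqrt{t^2+\alpha^2})$. Then $g'(t)=t\,\omega(t)$, where $\omega(t)$ is the value of $\Phi'(r)/r$ at $r=\sqrt{t^2+\alpha^2}$. So $\omega$ is nonnegative and nonincreasing on $[0,\infty)$. Since $g(t)=O(t^p)$, an integration by parts shows that $\lambda=\frac2\pi\int_0^\infty\omega(t)\,\dd t$ is finite. For $\zeta=x+\I y$ with $x>0$, put
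\[
U(\zeta)=\frac2\pi\re\int_0^\infty\frac{\zeta\,g(t)}{\zeta^2+t^2}\,\dd t,\qquad\Psi(\zeta)=\lambda x-U(\zeta).
\]
The function $U$ is the Poisson integral of $g$. It is nonnegative, harmonic, and continuous up to the boundary, with $U(\I t)=g(t)$ and $U(\bar\zeta)=U(\zeta)$. Using $\partial_\zeta\frac\zeta{\zeta^2+t^2}=-\partial_t\frac t{\zeta^2+t^2}$ and integrating by parts, we get
\begin{equation}\label{dPsi}
\partial_x\Psi(\zeta)=\frac2\pi\int_0^\infty\omega(t)\,\kappa(t)\,\dd t,\qquad\kappa(t)=\re\frac{\zeta^2}{\zeta^2+t^2}=\frac{|\zeta|^4+t^2\re\zeta^2}{|\zeta^2+t^2|^2}.
\end{equation}
We have $\int_0^\infty\kappa=\frac\pi2x>0$. Either $\kappa>0$ everywhere, or $\kappa$ changes sign exactly once, from positive to negative, at some $t_0$. In the second case $\int\omega\kappa\ge\omega(t_0)\int\kappa$. Thus $\partial_x\Psi\ge0$ in both cases.

Extend $\Psi$ to $\bC$ by $\Psi(x+\I y)=\Psi(|x|+\I y)$. For $\veps>0$, the function $\Psi(|x|+\veps+\I y)$ is harmonic for $x\ne0$. For $|x|<\veps$ it is the maximum of the two harmonic functions $\Psi(\veps\pm x+\I y)$, because $\partial_x\Psi\ge0$. It is therefore subharmonic, and so is its locally uniform limit $\Psi$. As $\Psi(-\zeta)=\Psi(\zeta)$, the function
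\[
\psi(w)=\Psi\big(\sqrt{w+\alpha^2}\big)
\]
is continuous on $\bC$ and subharmonic for $w\ne-\alpha^2$, hence everywhere. It satisfies $\psi(\bar w)=\psi(w)$.

Item 1 holds because $U\ge0$. For $r\ge\alpha$, item 2 holds with equality. For $r<\alpha$, note that (\ref{dPsi}) gives $\partial_x\Psi(x)\le\omega(0)x$ for real $x>0$, where $\omega(0)=\Phi'(\alpha)/\alpha$. Hence
\[
\psi(-r^2)\le-\Phi(\alpha)+\frac{\Phi'(\alpha)}\alpha\,\frac{\alpha^2-r^2}2\le-\Phi(\alpha)+\int_r^\alpha\Phi'(u)\,\dd u=-\Phi(r).
\]
Finally, the substitution $t=\alpha\cot\theta$ gives $U(\alpha)=\frac2\pi\int_0^{\pi/2}\Phi(\alpha/\sin\theta)\,\dd\theta$, which is item 3.
\end{proof}

The next lemma is the main step. It holds for arbitrary matrices, with no reference to an ordering.

\begin{lemma}\label{trace}
Let $\Phi$, $\psi$ and $\lambda$ be as in Lemma \ref{special}. For all $(n\times n)$--matrices $V,X,Y$,
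\begin{equation}
Q(V,X,Y):=\Phi[V]+\psi\big\langle(X-V)(V-Y)^*\big\rangle\le\frac\lambda2\big(\norm X_1+\norm Y_1\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the Phragm\'en--Lindel\"of principle in the following form \cite[Section 2.3]{Ra}. Let $u$ be continuous for $\re z\ge0$ and subharmonic for $\re z>0$, with $u(z)\le{\rm const}\,(1+|z|)$. If $u\le c$ on the imaginary axis and $\limsup_{x\to+\infty}u(x)/x\le L$, then $u(z)\le c+L\re z$.

Fix $Y$, and suppose that $Q(V',0,Y)\le c$ for all $V'$. We claim that then
\begin{equation}\label{step}
Q(V,X,Y)\le c+\frac\lambda2\norm X_1\qquad\mbox{for all $V$ and $X$.}
\end{equation}
To see this, set
\[
V_z=V+(\bar z-\tfrac12)X,\qquad X_z=(z+\bar z)X,\qquad u(z)=Q(V_z,X_z,Y).
\]
Both $V_z^*$ and
\[
W(z)=(X_z-V_z)(V_z-Y)^*=\big(X-V+(z-\tfrac12)X\big)\big((V-Y)^*+(z-\tfrac12)X^*\big)
\]
are polynomials in $z$. Since $\Phi[V_z]=\Phi[V_z^*]$, Lemma \ref{subh} shows that $u$ is subharmonic. On the imaginary axis $X_z=0$, so $u\le c$ there.

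As $|z|\to\infty$, we have $\Phi[V_z]=o(|z|)$ and $W(z)/z^2\to XX^*$. By item 1 of Lemma \ref{special}, $u(z)\le{\rm const}\,(1+|z|)$. By the same item and the continuity of eigenvalues,
\[
\limsup_{x\to+\infty}\frac{u(x)}x\le\lambda\sum_j\sqrt{\mu_j(XX^*)}=\lambda\norm X_1 .
\]
Since $u(\frac12)=Q(V,X,Y)$, this proves (\ref{step}).

By item 2 of Lemma \ref{special}, $Q(V,0,0)=\sum_j\big(\Phi(\sigma_j(V))+\psi(-\sigma_j(V)^2)\big)\le0$. Hence (\ref{step}) gives $Q(V,X,0)\le\frac\lambda2\norm X_1$ for all $V$ and $X$. Exchanging $X$ and $Y$ replaces $(X-V)(V-Y)^*$ by its adjoint, so it leaves $Q$ unchanged. Thus $Q(V,0,Y)\le\frac\lambda2\norm Y_1$ for all $V$, and a second application of (\ref{step}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
The entry $(X-V)_{ij}$ vanishes unless $t'_i\preceq t_j$, and $(V-Y)_{mj}$ vanishes unless $t_j\prec t'_m$. So the $(i,m)$ entry of $(X-V)(V-Y)^*$ vanishes unless $t'_i\prec t'_m$, and this matrix is nilpotent. Lemma \ref{trace} with $\alpha=a/2$ gives $\Phi[V]+n\psi(0)\le n\lambda\alpha$. By item 3 of Lemma \ref{special}, this is (\ref{singineq}).
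\end{proof}

\section{Determinants of sums}\label{sec:sums}

We first collect the properties of $F$ that we need. Let $F_0(x)=\frac x\pi\ln\frac{4\E^2}x$.

\begin{lemma}\label{Flemma}
On $(0,2]$, we have $0\le F_0(x)-F(x)\le{\rm const}\;x^3$, and $F(x)/\sqrt x$ is strictly increasing. Moreover $F(2)=1+\ln2$.
\end{lemma}

\begin{proof}
Since $2\xi\ge1$ and $\bE\ln\xi=0$, we have $F(2)=1+\ln 2$. For $0<x\le2$,
\[
F'(x)=\bE\min\{\xi,1/x\}=\frac2{\pi x}\arcsin\frac x2+\frac1\pi\arcosh\frac2x,\qquad F''(x)=-\frac2{\pi x^2}\arcsin\frac x2 .
\]
The function $F_0-F$ and its derivative tend to zero as $x\to0$. Its second derivative $\frac2{\pi x^2}(\arcsin\frac x2-\frac x2)$ lies between $0$ and ${\rm const}\;x$. This proves the first claim.

The function $G=2xF'-F$ has the decreasing derivative $\frac1\pi\arcosh\frac2x-\frac2{\pi x}\arcsin\frac x2$. Also $G(0+)=0$ and $G(2)=1-\ln2>0$. By concavity $G>0$ on $(0,2]$, which is the second claim.
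\end{proof}

\begin{proof}[Proof of Theorem \ref{haupt}]
Let $B$ be the matrix in (\ref{db}). According to (\ref{M}), write $B=X_0+V_1+\ldots+V_k$, where $V_l$ is formed as in Theorem \ref{sing} from
\[
X_l=\big(\langle p_i,q_j\rangle(C_l)_{x_iy_j}\big)_{i,j},\qquad Y_l=\big(\langle p_i,q_j\rangle(C'_l)_{x_iy_j}\big)_{i,j},
\]
with $t'_i=\varphi'_l(x_i)$ and $t_j=\varphi_l(y_j)$. The entries of $X_l$ have the form $\langle p_i\otimes v_{x_i},q_j\otimes w_{y_j}\rangle$. So $X_l$ is a product of two operators of Hilbert--Schmidt norm at most $\sqrt n\,\gamma_l$, and $\norm{X_l}_1\le n\gamma_l^2$. Likewise $\norm{Y_l}_1\le n{\gamma'_l}^2$.

Rotfel'd's inequality \cite[Theorem IV.2.14]{Bh} states that $f[B_1+B_2]\le f[B_1]+f[B_2]$ for every concave $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Our $f$ is such a function, and $1+\ln r\le f(r)\le r$. Hence, for every $s>0$, Theorem \ref{sing} gives
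\[
n+\ln\abs{\det\frac Bs}\le f\Big[\frac Bs\Big]\le\frac{\norm{X_0}_1}s+\sum_{l=1}^kf\Big[\frac{V_l}s\Big]\le n\Big(\frac{a_0}s+\sum_{l=1}^kF\big(\frac{a_l}s\big)\Big).
\]
Thus $\delta_M^2\le D(a)$. Now choose $s=S$ in (\ref{D}). Since $a_l/S<1$ for $l\ge1$, we may bound $F$ by $F_0$, and then the exponent vanishes by (\ref{S}). Thus $D(a)\le S$.

For the last statement we may assume, by homogeneity, that $\sum_{l=0}^k\sqrt{a_l}=1$. Let $t=\sqrt{a_0}$. If $t\le\frac12$, choose $s=\frac12$. Then $2a_0\le tF(2)$, and $F(2a_l)\le\sqrt{a_l}\,F(2)$ by Lemma \ref{Flemma}, with strict inequality unless $a_l=1$. The exponent in (\ref{D}) is therefore at most $F(2)-1=\ln2$. So $D\le1$, and $D<1$ unless $k=1$ and $a_0=0$. If $t>\frac12$, choose $s=1$. Then $F(a_l)\le\sqrt{a_l/2}\,F(2)<\frac32\sqrt{a_l}$, so the exponent is less than $t^2-1+\frac32(1-t)=(1-t)(\frac12-t)\le0$.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

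\subsection{A family of examples}

Let $\theta_1,\ldots,\theta_k$ be independent and uniform in $(0,\pi)$, and let $\xi_l=1/(2\sin\theta_l)$.

\begin{lemma}\label{lower}
Let $b_0,\ldots,b_k$ be nonnegative, bounded and almost everywhere continuous functions of $(\theta_1,\ldots,\theta_k)$ with $\bE b_l=a_l$, and let $b_0\equiv0$ if $a_0=0$. Assume that for $l\ge1$, $b_l$ does not depend on $\theta_l$, and that
\[
Z=b_0+\sum_{l=1}^kb_l\,\xi_l
\]
is bounded below by a positive constant. Then $\ln\Delta(a)\ge\bE\ln Z$.
\end{lemma}

\begin{proof}
Let $N>k$ and $\Theta=\{\pi(j-\frac12)/N:1\le j\le N\}$. The vectors $e_\theta(x)=N^{-1/2}\E^{2\I\theta x}$, $\theta\in\Theta$, form an orthonormal basis of $\bC^N$. Let $J$ be the $(N\times N)$--matrix with all entries equal to $1$, and let $R_{xy}=1_{x\ge y}-\frac12$. Summing geometric series and using $\E^{2\I\theta N}=-1$, we find
\[
Re_\theta=\frac{\eta(\theta)}{2\sin\theta}\,e_\theta,\qquad\eta(\theta)=-\I\E^{\I\theta}.
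\]
For a function $g$ on $\Theta^d$, let $\widehat g$ be the matrix on $\{1,\ldots,N\}^d$ with entries
\[
\widehat g_{xy}=N^{-d}\sum_{\theta\in\Theta^d}g(\theta)\,\E^{2\I\theta\cdot(x-y)}.
\]
It is diagonal in the product basis, with eigenvalues $g(\theta)$. The formula also shows that it has Gram constant $(N^{-d}\sum_\theta|g(\theta)|)^{1/2}$.

Take $\bX=\{1,\ldots,N\}^k$, $\cJ_l=\bR$, $\varphi_l(x)=x_l$ and $\varphi'_l(x)=x_l+\frac12$. Let
\[
g_l=b_l\prod_{m\ne l}\eta(\theta_m)\quad(0\le l\le k),\qquad C_0=\widehat{g_0},\qquad C_l=J\otimes\widehat{g_l}\quad(1\le l\le k).
\]
Here $J$ acts on the $l$th coordinate and $\widehat{g_l}$ on the others. The squared Gram constants are Riemann sums for $\bE b_l=a_l$. So after multiplying all $C_l$ by a factor that tends to $1$ as $N\to\infty$, the matrix
\[
M_{xy}=(C_0)_{xy}+\sum_{l=1}^k(C_l)_{xy}\,1_{x_l\ge y_l}
\]
is one of those in the definition of $\Delta(a)$. This factor does not affect the limit below, and we omit it.

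Since $(1_{x\ge y})=R+\frac12J$, we have $M=\widehat g+\frac12\sum_{l\ge1}C_l$ with $g=Z\prod_m\eta(\theta_m)$. Put $n=N^k$ and $r=kN^{k-1}$. The matrix $M-\widehat g$ has rank at most $r$, so $\sigma_j(M)\ge\sigma_{j+r}(\widehat g)$. The singular values of $\widehat g$ are the numbers $Z(\theta)$, $\theta\in\Theta^k$. They are at most $cN$, with $c$ independent of $N$. Therefore
\[
\norm{\textstyle\bigwedge^{n-r}M}=\prod_{j\le n-r}\sigma_j(M)\ge(cN)^{-r}\prod_{\theta\in\Theta^k}Z(\theta).
\]
The matrix $\bigwedge^{n-r}M$ has size $\binom nr$, and its entries are minors of $M$, which are bounded by $\delta_M^{2(n-r)}$. Thus
\[
\Big(1-\frac rn\Big)\ln\delta_M^2\ge\frac1n\sum_{\theta\in\Theta^k}\ln Z(\theta)-\frac rn\ln(cN)-\frac1n\ln\binom nr .
\]
As $r/n=k/N$, the last two terms tend to zero for $N\to\infty$. By Fatou's lemma, the lower limit of the first term is at least $\bE\ln Z$.
\end{proof}

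\noindent
The simplest choice is $b_l=a_l$. Since $\xi_l\ge\frac12$, it gives
\begin{equation}\label{crude}
\Delta(a)\ge A/2 .
\end{equation}
For $a=(0,1,1)$ it gives $\ln\Delta(a)\ge\bE\ln(\xi_1+\xi_2)=0.852\ldots$, the lower bound quoted in Section \ref{sec:main}.

\subsection{One ordering}

\begin{proof}[Proof of Theorem \ref{opt}, item 1]
By continuity, there is $s\ge a_1/2$ with $\bE(s-a_1\xi_1)_+=a_0$. Take $b_0=(s-a_1\xi_1)_+$ and $b_1=a_1$. Then $Z=\max\{s,a_1\xi_1\}$ and $\bE\min\{a_1\xi_1/s,1\}=1-a_0/s$. By Lemma \ref{lower},
\[
\ln\Delta(a)\ge\ln s+\bE\ln^+\frac{a_1\xi_1}s=\ln s+\frac{a_0}s-1+F\big(\frac{a_1}s\big)\ge\ln D(a).
\]
Theorem \ref{haupt} gives the reverse inequality.
\end{proof}

\subsection{Many orderings}

We imitate the choice just made: when one of the terms $a_l\xi_l$ is large, the weights reduce all the others.

\begin{proof}[Proof of Theorem \ref{opt}, item 2]
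The upper bound is Theorem \ref{haupt}. By homogeneity we may assume $S=1$, so that $A<1$. It suffices to prove
\begin{equation}\label{goal}
\ln\Delta(a)\ge-O\big(A^{4/3}\ln(1/A)\big)
\end{equation}
for $A$ below a small absolute constant; all implied constants will be absolute. Indeed, (\ref{goal}) gives $\Delta\ge1-KA^{5/4}$ for small $A$. For the remaining values of $A$, this inequality is trivial if $K$ is large. Together with (\ref{crude}) it gives $\Delta\ge1/K$, after increasing $K$.

Let $\veps=A^{1/3}$ and $x_l=a_l\xi_l$. We split $f(x_l)=u_l+v_l+w_l$, where
\[
u_l=x_l\,1_{x_l\le\veps},\qquad v_l=\min\{x_l,1\}\,1_{x_l>\veps},\qquad w_l=\ln^+x_l .
\]
From $\bP(x_l>t)\le a_l/(2t)$ and Lemma \ref{Flemma} we get
\begin{equation}\label{mom}
\bE u_l\le F(A)=O\big(A\ln\tfrac1A\big),\quad\bE u_l^2\le a_l\veps,\quad\bE v_l\le\bP(x_l>\veps)\le\frac{a_l}\veps,\quad\bE w_l\le a_l .
\end{equation}
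By (\ref{S}) and Lemma \ref{Flemma},
\begin{equation}\label{balance}
a_0+\sum_{l=1}^k\bE(u_l+v_l+w_l)=1+O(A^3).
\end{equation}
Put $q_l=1-\bE v_l\ge1-A^{2/3}$ and $c=\prod_{l=1}^k q_l^{-1}$. We apply Lemma \ref{lower} with
\[
b_l=a_l\Big(A^2+(1-A^2)\prod_{1\le m\le k,\;m\ne l}\frac{1-v_m}{q_m}\Big)\qquad(0\le l\le k).
\]
Its hypotheses hold, with $Z\ge A^3/2$.

Let $T=a_0+\sum_lq_lu_l$ and $T_j=T-q_ju_j$. By (\ref{mom}) and (\ref{balance}),
\begin{equation}\label{mean}
\bE(T-1)=-\sum_l\bE(v_l+w_l)+O(A^{4/3})=O(A^{2/3}).
\end{equation}
The variance of $T$ is at most $A\veps=A^{4/3}$. Hence $\bE(T-1)^2$ and $\bE(T_j-1)^2$ are $O(A^{4/3})$. Let $G$ be the event that $T\ge\frac12$ and that at most one $x_l$ exceeds $\veps$. Then
\[
\bP(G^c)\le4\,\bE(T-1)^2+(A/\veps)^2=O(A^{4/3}).
\]

If no $x_l$ exceeds $\veps$, then $Z\ge(1-A^2)\,c\,T$. If only $x_j$ does, then $T=T_j$ and $1-v_j+x_j=\E^{w_j}$, so
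\[
Z\ge(1-A^2)\,c\,\big((1-v_j)T+q_jx_j\big)\ge(1-A^2)\,c\,q_j\min\{T,1\}\,\E^{w_j}.
\]
Therefore, on $G$,
\begin{equation}\label{point}
\ln Z\ge\ln c+\ln T+\sum_jw_j-\sum_j1_{x_j>\veps}\big(|T_j-1|+2A^{2/3}\big)-2A^2 .
\end{equation}
We integrate the terms of (\ref{point}) over $G$ one at a time.

Since $\ln c\ge\sum_l\bE v_l$, the first term contributes at least $\sum_l\bE v_l-O(A^2)$.

For $T\ge\frac12$ we have $\ln T\ge(T-1)-(T-1)^2$. By the Schwarz inequality, $\bE(|T-1|\,1_{G^c})=O(A^{4/3})$. So the second term contributes at least $\bE(T-1)-O(A^{4/3})$.

If $w_j>0$, then $G$ occurs exactly when $T_j\ge\frac12$ and $x_m\le\veps$ for all $m\ne j$. This event is independent of $x_j$ and has probability $1-O(A^{2/3})$. So the third term contributes at least $\sum_j\bE w_j-O(A^{5/3})$.

As $T_j$ is independent of $x_j$, the last sum has expectation at most $(A/\veps)\,O(A^{2/3})=O(A^{4/3})$.

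Adding these estimates and using (\ref{mean}), we obtain $\bE(1_G\ln Z)\ge-O(A^{4/3})$. On $G^c$ we use $Z\ge A^3/2$. This gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy}]
In terms of $y=\pi S/A>\pi$, equation (\ref{S}) reads
\[
y=y_0+\ln y,\qquad y_0=\frac{\pi a_0}A+H+2+\ln\frac4\pi .
\]
Since $0<\ln y\le y/\E$, we have $y_0\le y\le\frac\E{\E-1}y_0$. With Theorem \ref{opt}, this proves item 1. If $a_0=0$, it follows that $y=y_0+\ln H+O(H^{-1}\ln H)$, and Theorem \ref{opt} gives item 2.

By item 1, $\Delta(a_0,\ldots,a_k)$ and $S(a_0,\ldots,a_k)$ stay bounded as $k\to\infty$ if and only if $\sum_la_l\ln(1/a_l)<\infty$. If they do, apply Theorem \ref{haupt} to the partial sums of (\ref{M}), which converge entrywise. If they do not, take the disjoint union of the index sets of examples from Lemma \ref{lower} with $\delta_M\to\infty$. Define each $C_l$ on it as a block diagonal matrix, with zero blocks for the examples with $k<l$. This preserves the Gram constants, and the resulting matrix has no finite determinant bound.
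\end{proof}

\section{The covariance at large frequencies}

The large--frequency part of the many--fermion covariance is a sum of a Gram matrix and a matrix with one ordering. We use the setting of \cite[Sections 2 and 5]{PS}. Let $\mu$ be the measure on momentum space, $E$ a measurable dispersion relation, $h\in L^1(\mu)$ nonnegative, and $\beta>0$. The free covariance $C[E]$, with times $t,t'\in[0,\beta)$, has the Fourier transform $h(p)/(\I\omega-E(p))$, where $\omega\in\frac\pi\beta(2\bZ+1)$. By \cite[Lemma 4.1]{PS}, if $E$ has no zeros, then
\begin{equation}\label{rep}
C[E]=1_{t>t'}\,C_1+1_{t\le t'}\,C_1',
\end{equation}
where $C_1$ and $C_1'$ have Gram constant $\norm h_1^{1/2}$.

Let $0\le\chi\le1$, with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Let $C^<_\Omega$ have the Fourier transform $\chi(\omega/\Omega)h(p)/(\I\omega-E(p))$, and let $C^>_\Omega=C[E]-C^<_\Omega$. The determinant bound for $C^>_\Omega$ in \cite[Lemma 5.1]{PS} contains $\ln\Omega$ and an infrared logarithm. Both can be removed.

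\begin{koro}
For all $\Omega>0$, $\beta>0$ and $E$, we have $\delta^2_{C^>_\Omega}\le6.1\,\norm h_1$.
\end{koro}

\begin{proof}
Let $E'(p)=E(p)$ if $|E(p)|\ge\Omega$, and $E'(p)=\Omega$ otherwise. The kernel $C_0=C^>_\Omega-C[E']$ is continuous in time, because the jumps cancel. Its Fourier transform is
\[
h(p)\Big(\frac{1-\chi(\omega/\Omega)}{\I\omega-E(p)}-\frac1{\I\omega-E'(p)}\Big).
\]
The modulus of this expression is at most $h(p)\,g(|\omega|)$, where $g(t)=2/\Omega$ for $t\le2\Omega$ and $g(t)=2\Omega/t^2$ for $t>2\Omega$. Since $g$ is nonincreasing,
\[
\frac1\beta\sum_\omega g(|\omega|)\le\frac2\pi\int_0^\infty g(t)\,\dd t=\frac{10}\pi .
\]
The Fourier representation therefore gives $C_0$ a Gram constant with $\gamma_0^2=\frac{10}\pi\norm h_1$. By (\ref{rep}) for $E'$, Theorem \ref{haupt} applies with $k=1$ and $a=(\frac{10}\pi,2)\norm h_1$. Finally, $S(\frac{10}\pi,2)<6.1$.
\end{proof}

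\noindent
The uniformity comes from the choice of $E'$; with the same choice, the theorem of \cite{PS} would give a larger uniform constant. Combined with the decay bound of \cite[Lemma 5.2]{PS}, the corollary shows that the first integration step for a quartic interaction of strength $U$ converges when $U/\Omega$ is small. The condition given in \cite{PS} is that $U(\ln\Omega)^2/\Omega$ be small.

\end{document}
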